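# The exact expressive power of unambiguous automata on linear orderings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cristau proved that the truth word of every formula built from Until, Since and the Stavi connectives is computed by an unambiguous automaton over arbitrary linear time. He asked for a logical characterisation of all the properties such automata compute. We show that they are exactly the properties definable in weak monadic second-order logic with quantification over finite sets of cuts. We also give a temporal logic that captures this class, strictly extends Cristau's logic, and keeps his single-exponential bound on states. Further, a language and its complement are both rational exactly when the language is weakly definable in this sense, and both then have unambiguous automata.

## 1. Results

### 1.1 Definitions

A *word* is a linear order labelled by a finite alphabet $\Sigma$. A *cut* splits it into an initial and a final segment, either of which may be empty. The *completion* $\hat w$ consists of the positions and the cuts of $w$ in their natural order. Cuts carry a new label $\sharp$.

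A *chain* is a nonempty Dedekind-complete labelled linear order. Thus $\hat w$ is a chain with endpoints. A point is a *left limit* if it is not first and has no predecessor. Its *left limit set* consists of the labels occurring arbitrarily close to its left. Right limits are symmetric.

An *automaton* [BC] has finitely many states, some initial and some final. Its transitions have the forms $p\xrightarrow{a}q$, $P\to q$ and $q\to P$, where $P$ is a set of states. A *path* on $w$ labels the cuts by states so that:

- each position is crossed by a transition reading its letter;
- each left limit cut, with state $q$ and left limit set $P$, satisfies $P\to q$;
- each right limit cut, with state $q$ and right limit set $P$, satisfies $q\to P$.

A *run* is a path from an initial to a final state. The words having a run form a *rational* language. An automaton is *unambiguous* if each word has at most one run.

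A *query* $f$ assigns a bit to every position of every word. A *transducer* is an automaton whose letter transitions also output a bit. It *computes* $f$ if every word $w$ has a run and every run on $w$ outputs $f(w)$.

We use two logics, both interpreted on $\hat w$. The first is **WMSO**, monadic logic of order with quantification over points and finite sets of points.

The second, **TL⁺**, makes sense on any chain. It has tests on labels, Boolean connectives, strict Until $\mathsf U$, strict Since $\mathsf S$, and the following *monoid connectives*. Let $M$ be a finite monoid, $m\in M$ and $\mu:\{0,1\}^k\to M$. Write $\mu(z)$ for the image of the truth values of $\varphi_1,\dots,\varphi_k$ at $z$. Then $\mathsf U_{\mu,m}(\psi;\varphi_1,\dots,\varphi_k)$ holds at $x$ if:

- there is a least $y>x$ satisfying $\psi$;
- $\mu(z)\ne1$ for only finitely many $z\in(x,y)$;
- $\prod_{x<z<y}\mu(z)=m$.

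The connective $\mathsf S_{\mu,m}$ uses the greatest $y<x$ and the interval $(y,x)$ instead. The size $|\varphi|$ counts distinct subformulas, with each monoid connective counting $|M|$.

### 1.2 Previous results

Cristau [Cr] translates each formula $\varphi$ with Until, Since and the Stavi connectives into a transducer with $2^{O(|\varphi|)}$ states and exactly one run per word. This covers the first-order queries [GPSS]. He exhibits one further query computed by such a transducer and asks for a characterisation of them all [Cr, §4].

Rabinovich [R1] improved the resulting decision procedure. He showed that satisfiability over all linear orders is in PSPACE for every finite set of modalities definable in existential monadic logic.

On countable scattered words, rational languages are closed under complement [RC] and coincide with the MSO-definable languages. Both statements fail on general words [BBCR]. On scattered words of any cardinality, Braipson and Clara [BrC] show that a rational language is determined by its constructible words.

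Weak monadic logic has been related to regular expressions over arbitrary orders [R2]. Over countable orders, Colcombet and Sreejith characterised logic with finite sets and cuts by algebraic identities and by expressions [CS1, CS2].

To my knowledge, neither the queries computed by these transducers nor the rational languages with rational complement had been characterised.

### 1.3 New results

Fix a class $\mathcal C$ of linear orders that contains $\omega$ and $-\omega$ and is closed under isomorphism, suborders, and sums indexed by members of $\mathcal C$. The main case is the class of **all** linear orders. Other examples are the countable, the scattered, and the countable scattered orders. Words, queries and complements are understood relative to $\mathcal C$.

**Theorem A.** For a query $f$, the following are equivalent.

- (a) A transducer computes $f$.
- (b) A transducer with exactly one run on each word computes $f$.
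- (c) $f$ is definable in WMSO on completions.
- (d) $f$ is definable in TL⁺ on completions.

The translations (c)⇒(d)⇒(b) are effective. A TL⁺ formula $\varphi$ yields a transducer with $2^{O(|\varphi|)}$ states.

**Theorem B.** For a language $L$, the following are equivalent.

- (a) $L$ and its complement are rational.
- (b) Both are accepted by unambiguous automata.
- (c) $L$ is definable in WMSO on completions.
- (d) $L$ is a union of classes of a tame congruence, as defined in §3.

**Corollary C.**

1. Every rational language of countable scattered words has an unambiguous automaton, and so does its complement.
2. Over countable words, it is decidable whether a given rational language has a rational complement.

Theorem A contains Cristau's theorem, including its size bound. Put
$$\mathit{gap}=\neg(\bot\,\mathsf U\,\top)\wedge\neg(\bot\,\mathsf S\,\top)\wedge(\top\,\mathsf U\,\top)\wedge(\top\,\mathsf S\,\top).$$
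His Until becomes $(\sharp\vee\varphi)\,\mathsf U\,(\neg\sharp\wedge\psi)$. His future Stavi connective becomes
$$(\sharp\vee\varphi)\ \mathsf U\ \big(\mathit{gap}\wedge\neg((\sharp\vee\varphi)\,\mathsf U\,\top)\wedge((\sharp\vee\psi)\,\mathsf U\,\top)\big).$$
The past connectives are symmetric.

The extension is strict. For example, "the number of gaps in the future is finite and even" is WMSO-definable but not first-order, even on completions. By (a)⇒(c), no further extension is possible, even if ambiguity is allowed.

Theorem B is an analogue of Rabin's theorem on weakly definable tree languages [Rab]. The path profiles used below go back to Büchi, and the condensation arguments to [LL, Sh]. Condition (T3) and the induction on $\mathcal J$-classes are modelled on the treatment of countable words in [CS1].

We use two classical theorems.

- **Kamp** [K]. Over chains, each first-order formula with one free variable, built from $<$ and unary predicates, is effectively equivalent to a formula with $\mathsf U$ and $\mathsf S$.
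- **Shelah** [Sh, Theorem 1.1]. Colour the pairs of a limit ordinal by elements of a finite semigroup, with $c(x,y)c(y,z)=c(x,z)$ for $x<y<z$. Then some cofinal subset has all its pairs of one colour.

A bounded subset of a chain is finite exactly when it has no accumulation point. Hence finiteness of a bounded definable set is first-order expressible.

## 2. From TL⁺ to unambiguous transducers

**Lemma 1.** A locally constant function on a chain that takes equal values at adjacent points is constant.

*Proof.* Given $x<y$, let $t$ be the supremum of the $z\in[x,y]$ such that the function is constant on $[x,z]$. By local constancy, $t$ is such a $z$. If $t<y$, constancy extends to the successor of $t$ or to a right neighbourhood of $t$, a contradiction. ∎

A *local condition* on a labelling of a chain with endpoints specifies the allowed first labels, last labels and pairs of adjacent labels. It also specifies the allowed pairs (label, limit set) at left limits and at right limits. Local conditions are closed under conjunction.

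**Lemma 2.** There is a local condition on labellings by three bits $\varphi,\psi,z$ that holds exactly when $z$ is the truth function of $\varphi\,\mathsf U\,\psi$.

*Proof.* Call a point *waiting* if it satisfies $\varphi\wedge\neg\psi$. Put $n=\psi\vee(\varphi\wedge z)$. Impose these rules.

1. $z=0$ at the last point.
2. If $p'$ is the successor of $p$, then $z(p)=n(p')$.
3. Let $p$ be a right limit. If $\neg\varphi$ holds arbitrarily close to its right, then $z(p)=0$. Otherwise, if $\psi$ does, then $z(p)=1$. Otherwise $z$ equals $z(p)$ on some interval $(p,y)$.
4. If $p$ is a left limit and all points of some interval $(x,p)$ are waiting, then $z$ equals $n(p)$ on some such interval.

The truth function satisfies these rules. We show that they determine $z(p)$.

Let $W$ be the set of $q\ge p$ such that all points of $(p,q]$ are waiting. By rules 2–4 and Lemma 1, $z$ is constant on $W$. Let $y=\sup W$.

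If $y\notin W$, then $y$ is a non-waiting left limit, and rule 4 gives $z(p)=n(y)=\psi(y)$. If $y\in W$, then $y$ is last, or has a non-waiting successor, or has non-waiting points arbitrarily close to its right. In each case rules 1–3 determine $z(y)$ from $\varphi$ and $\psi$. ∎

**Proposition 3.** The truth word of a TL⁺ formula $\varphi$ is computed by an effectively constructible transducer with $2^{O(|\varphi|)}$ states and exactly one run per word. The state at each cut records whether $\varphi$ holds there.

*Proof.* Label $\hat w$ with one bit per subformula. Label tests and Boolean connectives give pointwise constraints. Lemma 2 and its mirror image handle $\mathsf U$ and $\mathsf S$.

Consider $\mathsf U_{\mu,m}(\psi;\bar\varphi)$; the past connective is symmetric. Let $\theta$ say that $\mu\neq1$ at the current point. Let $\alpha$ say that the next $\psi$-point exists and that only finitely many $\theta$-points lie between it and the current point. By Kamp's theorem, $\alpha$ is a fixed $\mathsf U,\mathsf S$-formula in $\psi,\theta$.

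Introduce a bit $X_t$ for each $t\in M$, and require everywhere
$$X_t\leftrightarrow\alpha\wedge\big((\neg\psi\wedge\neg\theta)\,\mathsf U\,\beta_t\big),$$
where
$$\beta_t=(\psi\wedge[t=1])\ \vee\ \Big(\neg\psi\wedge\theta\wedge\bigvee_{t'\in M}(X_{t'}\wedge[\mu\, t'=t])\Big).$$
Where $\alpha$ fails, all $X_t$ fail. Where it holds, induction on the number of intervening $\theta$-points shows that $X_t$ holds exactly for the correct product $t$. The correct values do satisfy the equations. By Lemma 2, the equations become a local condition after adding $O(|M|)$ uniquely determined bits.

We now have pointwise constraints and a local condition on vectors of $O(|\varphi|)$ bits, with exactly one solution on each $\hat w$.

A state of the transducer is a pair $(b,d)$. Here $b$ is a vector allowed at a cut, and $d$ is the vector at the position immediately after that cut, or $\bot$ if there is none. For a set $P$ of states, let $\bar P$ be the set of vectors occurring in its members.

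- There is a transition $(b,d)\xrightarrow a(b',d')$ if $d$ is a vector allowed at the letter $a$ and both $(b,d)$ and $(d,b')$ are allowed adjacent pairs. It outputs the $\varphi$-bit of $d$.
- There is a transition $P\to(b,d)$ if $b$ is allowed with left limit set $\bar P$.
- There is a transition $(b,\bot)\to P$ if $b$ is allowed with right limit set $\bar P$.

The initial states are the $(b,d)$ with $b$ allowed first. The final states are the $(b,\bot)$ with $b$ allowed last. Positions are never limits in $\hat w$, so runs correspond bijectively to solutions. ∎

## 3. Tame congruences

A *congruence* is an equivalence of finite index on words, compatible with all concatenations indexed by $\mathcal C$, in which the empty word forms its own class $1$. Let $S$ be the quotient monoid, and choose a representative $\sigma(s)$ of each class $s$.

An *$S$-word* is an $S$-labelled linear order whose points with label different from $1$ form an order in $\mathcal C$. An *$S$-chain* is an $S$-word that is a chain. For an $S$-word $u$, let $\sigma(u)$ be the concatenation of the representatives of its labels. Its *value* $\pi(u)$ is the class of $\sigma(u)$, which is independent of the representatives.

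If $u$ is partitioned into intervals, called *blocks*, the *quotient* replaces each block by its value. It has the same value as $u$. Nonempty intervals and quotients of chains are chains. We write $s^\omega$ and $s^{-\omega}$ for the values of infinite powers, and $s^\zeta=s^{-\omega}s^\omega$.

For $R\subseteq S$, an *$R$-shuffle* is a dense $S$-chain without endpoints in which every nonempty open interval has label set $R$. Every dense $S$-chain with at least two points contains a shuffle: take an interval $(x,y)$ with minimal label set.

The congruence is **tame** if it satisfies the following conditions.

**(T1)** Suppose an $S$-word $u$ has a first point and no last point. Suppose a cofinal set $X$ contains the first point and satisfies $\pi[x,y)=e$ for all $x<y$ in $X$. Then $\pi(u)=e^\omega$. The mirror statement also holds.

**(T2)** Any two $R$-shuffles have the same value.

**(T3)** Suppose $s\in R$ and $e\in S$ satisfy
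$$ere=e\quad(r\in R),\qquad ses=s,\qquad (es)^\omega=e=(se)^{-\omega}.$$
Then every $R$-shuffle has value $e$.

Under the hypotheses of (T3), $es$ is idempotent and
$$(es)^\zeta=(se)^{-\omega}\,s\,(es)^\omega=e.\tag{1}$$
Those hypotheses also imply that $e=1$ if and only if $R=\{1\}$. In all three conditions, the cases $e=1$ and $R=\{1\}$ are trivial, and we omit them when verifying tameness.

We use Green's relations, writing $s\le_{\mathcal J}t$ when $s\in StS$. The following facts about finite monoids are standard [P].

- **Stability.** If $st\,\mathcal J\,s$, then $st\,\mathcal R\,s$. If $st\,\mathcal J\,t$, then $st\,\mathcal L\,t$.
- **Overlap.** If $st$, $t$ and $tr$ lie in a $\mathcal J$-class $J$, then $str\in J$. Indeed, stability gives $str\,\mathcal L\,tr$.
- Two idempotents in one $\mathcal J$-class have the forms $xy$ and $yx$.
- If a $\mathcal J$-class has an idempotent, so does each of its $\mathcal R$- and $\mathcal L$-classes.
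- All $\mathcal H$-classes in a $\mathcal J$-class have the same size. The $\mathcal J$-class is *$\mathcal H$-trivial* if this size is one.

The next two lemmas also hold in mirror form.

**Lemma 4.** Let $e,f$ be idempotents in a $\mathcal J$-class $J$.

- (a) $e^\omega\,\mathcal L\,f^\omega$ and $e^\zeta=f^\zeta$.
- (b) If $s\,\mathcal R\,e$ and $sf=s$, then $sf^\omega=e^\omega$.
- (c) If $e^\omega\in J$, then $J$ is $\mathcal H$-trivial.

*Proof.* (a) Write $e=xy$ and $f=yx$. Then $e^\omega=xf^\omega$, $f^\omega=ye^\omega$ and $(xy)^\zeta=(yx)^\zeta$.

(b) By stability, $f=ts$ for some $t$. The element $g=st$ is idempotent and $gs=s$, so $g\,\mathcal R\,e$. Thus $ge=e$ and $eg=g$. Now $sf^\omega=g^\omega=g(eg)^\omega=(ge)^\omega=e^\omega$.

(c) By stability, $e=e^\omega t$ for some $t$. Each $g$ in the $\mathcal H$-class of $e$, a finite group, has a power equal to $e$. Hence $ge^\omega=gg^\omega=e^\omega$, and $g=ge=ge^\omega t=e$. ∎

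An $S$-word is *$(J,N)$-smooth* if every closed interval with at least $N$ points has value in $J$. The same then holds for every bounded interval with at least $N$ points, since it lies between two such closed intervals.

**Lemma 5.** Assume (T1). Let $u$ be a nonempty $(J,N)$-smooth $S$-word without a last point. Then $J$ contains an idempotent, and the following hold.

- (a) Let $V$ be a final segment of $u$. Let $V'$ be an initial segment of $V$ that is bounded in $u$ and has at least $N$ points. Then $\pi(V)=e^\omega$ for every idempotent $e\,\mathcal R\,\pi(V')$.
- (b) If $u$ also has no first point, then $\pi(u)=e^\zeta$ for every idempotent $e\in J$.

*Proof.* Take $V,V'$ as in (a). Shelah's theorem gives a cofinal well-ordered set $X$ beyond $V'$ with $\pi[x,y)=f$ for all $x<y$ in $X$. Since $X$ is infinite, $f$ is an idempotent of $J$.

Let $s$ be the value of the part of $V$ before the second point of $X$. Then $sf=s$ and $s\,\mathcal R\,\pi(V')$. By (T1) and Lemma 4(b), $\pi(V)=sf^\omega=e^\omega$.

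For (b), the mirror argument gives an idempotent $g\in J$ and points $x<x'$ with $\pi(u_{\le x})=g^{-\omega}$ and $\pi(x,x']=g$. We may choose $(x,x']$ to have at least $N$ points. By (a), $\pi(u_{>x})=g^\omega$. Apply Lemma 4(a). ∎

In particular, assume (T1) and let $e\in J$ be idempotent. If $p$ is a left limit and $[x,p)$ is $(J,2)$-smooth, respectively $p$ is a right limit and $(p,y]$ is $(J,2)$-smooth, then
$$\pi[x,p)\ \mathcal L\ e^\omega,\qquad\text{respectively}\qquad \pi(p,y]\ \mathcal R\ e^{-\omega}.\tag{2}$$

## 4. Two sources of tameness

### 4.1 Complementary automata

**Proposition 6.** If $L$ and its complement are rational, there is a coarsest congruence of which $L$ is a union of classes, and it is tame.

*Proof.* Let $\mathcal A$ be the disjoint union of the two automata. The *profile* of a path consists of its first state, its set of states, and its last state. Let $\mathrm{Prof}(w)$ be the set of profiles of paths on $w$.

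In a path on a concatenation of nonempty words, we may simultaneously replace every piece by a path with the same profile on another nonempty word. Limit sets formed across infinitely many pieces are unchanged. So the result is a path, with the same profile as before. Consequently, equality of $\mathrm{Prof}$, with the empty word set apart, is a congruence $\approx$.

A *context* $K$ is a word over $\Sigma\cup\{\Box\}$. The word $K[u]$ is obtained by replacing every $\Box$ by $u$. For nonempty $u,v$, put $u\sim v$ if
$$K[u]\in L\iff K[v]\in L\qquad\text{for all contexts }K.$$
Set the empty word apart. This relation is coarser than $\approx$, and coarser than every congruence of which $L$ is a union of classes.

It is itself a congruence. Given $u_i\sim v_i$, first replace all these words by fixed representatives of their $\approx$-classes. Only finitely many pairs $(u_i,v_i)$ remain. All occurrences of one pair can be exchanged at once, since contexts compose.

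*Every $\sim$-class is rational.* Rational languages are closed under union and intersection, by disjoint union and product of automata.

The words having a path with profile $(p,P,q)$ form a rational language. To see this, restrict $\mathcal A$ to $P$, with initial state $p$ and final state $q$. For each state of $P$, add a flag that switches from "before" to "after" at a guessed cut carrying that state. Transitions keep the flag constant elsewhere, so Lemma 1 forces the visit.

For a fixed $K$, consider the languages
$$\{u\ne\varepsilon:K[u]\in L\},\qquad\{u\ne\varepsilon:K[u]\notin L\}.$$
Among nonempty words, both are upward closed under inclusion of $\mathrm{Prof}$. They are therefore positive Boolean combinations of the rational languages just described, restricted to nonempty words. Only finitely many distinct languages arise as $K$ varies, and each $\sim$-class of nonempty words is an intersection of them.

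Let $S$ be the quotient by $\sim$, and let $\mathcal A_s$ accept exactly the class $s$.

*(T1).* Take a run of $\mathcal A_{\pi(u)}$ on $\sigma(u)$, and let $P$ be its limit set at the last cut. Choose $x<y$ in $X$ such that the run has the same state at both ends of $\sigma[x,y)$ and visits exactly $P$ on that factor. Keep the run up to this factor, then repeat the factor $\omega$ times. This gives a run on a word of class $e^\omega$, so $\pi(u)=e^\omega$. The mirror case is identical.

*Gluing.* Let $v$ be an $R$-shuffle with $R\ne\{1\}$. By density and completeness, the non-extreme cuts of $\sigma(v)$ are partitioned into the sets of cuts of the factors $\sigma(v(p))$. An empty factor contributes one cut.

Call a path *$P$-linked* if it stays in $P$, its first state $q$ satisfies $P\to q$, and its last state $q'$ satisfies $q'\to P$. Put a $P$-linked path on each factor, so that every state of $P$ is used for a dense set of points $p$. All limit sets formed across factors then equal $P$. We obtain a path on $\sigma(v)$ from any $q_0$ with $q_0\to P$ to any $q_1$ with $P\to q_1$.

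We also need that a dense subset $Y$ of a dense order can be split into any finite number of dense subsets. Take a maximal disjoint family of open intervals $V$ such that all nonempty open subintervals of $V$ meet $Y$ in the same cardinality $\kappa_V$. The union of this family is dense. In each $V$, enumerate the $\kappa_V$ intervals with endpoints in $Y\cap V$, and recursively give each part a new point of $Y$ from each interval.

*(T2).* Let $u,v$ be $R$-shuffles, and take a run of $\mathcal A_{\pi(u)}$ on $\sigma(u)$. Colour each point of $u$ by its label and the profile of the path on its factor. Choose an interval $(x,y)$ with a minimal set of colours, and let $P$ be the set of states in these profiles.

Each of these colours is dense in $(x,y)$. Hence the corresponding paths are $P$-linked, and the inward limit sets at both ends of $\sigma(x,y)$ equal $P$.

Refine the labels of $v$ to these colours so that every colour is dense. Gluing gives a run on $\sigma(u_{\le x})\,\sigma(v)\,\sigma(u_{\ge y})$. Thus $\pi(u)\le_{\mathcal J}\pi(v)$.

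By symmetry, all $R$-shuffles have values in one $\mathcal J$-class $J$. Every closed interval of $u$ with at least two points contains an $R$-shuffle and is contained in one. So $u$ is $(J,2)$-smooth, and Lemma 5(b) determines its value.

*(T3).* Write $R=\{r_1,\dots,r_m\}$ with $r_m=s$. Define
$$W_0=\sigma(e),\qquad W_{n+1}=\big(W_n\,\sigma(r_1)\cdots W_n\,\sigma(r_m)\big)^\zeta .$$
By (1), every $W_n$ has class $e$. Let $\mathcal A_e$ have $k$ states, and take a run on $W_{2k+2}$.

The nested copies of the words $W_i$ form a tree. The *content* of a copy is the set of states at its non-extreme cuts. Starting at the root, move to a child or grandchild of strictly smaller content whenever possible. There are at most $k$ moves. We therefore reach a copy of some $W_i$, with $i\ge2$, that has the same content $P$ as all its children and grandchildren.

At both ends of each child the inward limit set is $P$, since grandchildren approach both ends. So each factor $\sigma(r)$ between consecutive children carries a $P$-linked path.

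The factor extending from one such occurrence of $\sigma(r_m)$ to the next, both included, also carries a $P$-linked path. It visits all of $P$ and has class $ses=s$. Use this factor as the representative of $s$.

Given an $R$-shuffle $v$, glue these paths along $v$ and substitute the result for one child. This gives a run of $\mathcal A_e$, so $e\le_{\mathcal J}\pi(v)$. Conversely, $\pi(v)\le_{\mathcal J}s\le_{\mathcal J}e$.

As in (T2), $v$ is therefore $(J,2)$-smooth for the class $J$ of $e$. The idempotent $es$ lies in $J$. Lemma 5(b) and (1) give $\pi(v)=e$. ∎

### 4.2 Weak monadic logic

**Proposition 7.** A language definable in WMSO on completions is a union of classes of a tame congruence.

*Proof.* Use the usual presentation of WMSO with finite-set variables only. Let $\equiv_k$ denote agreement on formulas of quantifier rank $k$. It has finite index and is preserved by arbitrary ordered sums. Two structures are $\equiv_{j+1}$-equivalent exactly when each expansion of either by a finite set is $\equiv_j$-equivalent to some such expansion of the other. These are the standard Ehrenfeucht–Fraïssé facts [Lä].

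For nonempty $w$, let $w^\circ$ be $\hat w$ without its endpoints. For nonempty words, write $u\equiv_k v$ when $u^\circ\equiv_k v^\circ$, and set the empty word apart. If all $w_i$ are nonempty, then $(\prod_iw_i)^\circ$ is the ordered sum of the $w_i^\circ$ and the non-extreme cuts of the index order. So $\equiv_k$ is a congruence. It suffices to prove that it is tame.

Fix $j<k$. Say that a finite set $Z\subseteq u^\circ$ is *matched in $v$* if $(u^\circ,Z)\equiv_j(v^\circ,Z')$ for some finite $Z'$. Preservation by sums gives:

> (∗) Let $u=u_1\cdots u_n$ and $v=v_1\cdots v_n$, with $u_i\equiv_jv_i$ for all $i$. If $u_i\equiv_kv_i$ whenever $Z$ meets $u_i^\circ$, then $Z$ is matched in $v$.

We prove each required equivalence at ranks $0,\dots,k$ by induction, for all instances at once. Rank $0$ is trivial. Assume the statement at rank $j$.

*(T1).* Put $z=\sigma(e)$. We compare $\sigma(u)$ with $z^\omega$. A finite set in the former lies in a prefix $\sigma(u_{<x})$, where $x\in X$ is not first. A finite set in the latter lies in a prefix $z^n$ with $n\ge1$. All these prefixes have class $e$. The remaining suffixes are $\equiv_j$-equivalent by induction. Apply (∗) in both directions.

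*(T2).* For an $R$-shuffle $v$, a finite subset of $\sigma(v)^\circ$ determines a factorisation
$$\sigma(v)=\sigma(v_0)\,\sigma(r_1)\,\sigma(v_1)\cdots\sigma(r_n)\,\sigma(v_n).\tag{3}$$
Here the $v_i$ are $R$-shuffles, and the set avoids every $\sigma(v_i)^\circ$. Any other $R$-shuffle has such a factorisation with the same $r_1,\dots,r_n$. Apply induction and (∗).

*(T3).* Put $z=\sigma(e)$ and $y=\sigma(s)$. We compare $\sigma(v)$ with $z$. By (3), induction and (∗), a finite set in $\sigma(v)$ is matched in $z\,\sigma(r_1)\,z\cdots\sigma(r_n)\,z$. This word is $\equiv_k z$, so the set is matched in $z$.

Conversely, by (1), a finite set in $z$ is matched in $(yz)^{-\omega}y(zy)^\omega$. This word has a factorisation
$$(yz)^{-\omega}\cdot y(zy)^n\cdot(zy)^\omega$$
in which the matching set avoids the outer factors. The middle factor is $\equiv_k y$, and the outer factors are $\equiv_k z$. Write $v=v_0\,s\,v_1$ and apply induction and (∗). ∎

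## 5. Evaluating a tame congruence in TL⁺

Fix a tame congruence with quotient $S$.

A set of points is *definable* if a TL⁺ formula defines it. A finite-valued function is definable if its fibres are. A relation is definable if it is first-order definable from definable sets. By Kamp's theorem, the two notions agree for unary relations.

A class of $S$-chains is *evaluable* if the functions
$$\mathrm{pre}(p)=\pi(u_{<p}),\qquad \mathrm{suf}(p)=\pi(u_{>p})$$
are definable by the same formulas on all its members. Our aim is:

**Theorem 8.** The class of all $S$-chains is evaluable.

We will contract definable blocks a bounded number of times. No arbitrary points are ever chosen, which is what makes unambiguity possible.

### 5.1 Composition and the basic cases

**Lemma 9.** Suppose a definable equivalence partitions each chain of a class $\mathcal K$ into intervals. Suppose the non-singleton blocks belong to an evaluable class, and the quotients belong to an evaluable class. Then $\mathcal K$ is evaluable.

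*Proof.* We show by induction on $\varphi$ that the following properties of $p$ are definable:

1. $\varphi$ holds at $p$ in the block of $p$, viewed as a chain;
2. $\varphi$ holds in the quotient at the block of $p$.

The first statement makes the value of the block of $p$ definable, which supplies the atomic case of the second. The lemma then follows by multiplying the values within the block by those in the quotient.

Boolean connectives, $\mathsf U$ and $\mathsf S$ translate into first-order formulas. By symmetry, only $\mathsf U_{\mu,m}(\psi;\bar\varphi)$ remains.

For statement 1, apply the same connective to the translated arguments, and require the next $\psi$-point to lie in the same block.

For statement 2, let $X$ be the block of $p$. It is first-order expressible that the next $\psi$-block $Y$ exists and that only finitely many intervening blocks have $\mu\ne1$. Suppose this holds, and put $y=\inf Y$. If $y=p$, there are no intervening blocks.

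Now let $y>p$. Then $y$ is the least point after $p$ that is the infimum of a $\psi$-block. Every point $z$ is the infimum of at most two blocks. Let $\mu'(z)$ be the ordered product of $\mu$ over those blocks; this function is definable.

A monoid connective computes $\prod_{p<z<y}\mu'(z)$. All blocks counted in this product lie strictly between $X$ and $Y$. The other intervening blocks have infimum $p$ or $y$. There are at most four of them, so their contributions on the left and right are definable. ∎

Call a chain *locally finite* if all its closed intervals are finite.

When an idempotent $e$ has been fixed, define $\lambda(p)$ to be the label of the predecessor of $p$, or $e^\omega$ if $p$ is a left limit. Define $\rho(p)$ to be the label of the successor, or $e^{-\omega}$ if $p$ is a right limit.

**Lemma 10.** For every $\mathcal J$-class $J$ and every $N\ge1$, these classes are evaluable:

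- (a) the locally finite $(J,N)$-smooth chains;
- (b) all $(J,2)$-smooth chains.

*Proof.* By symmetry, it suffices to define $\mathrm{suf}$.

(a) If there is a last point, use a monoid connective over $S$. Otherwise Lemma 5(a) determines $\mathrm{suf}(p)$ from the next $N$ labels.

(b) If all these chains are locally finite, use (a). Otherwise one of them has a limit point, say a left limit $q$. For $x<q$, the value $\pi[x,q)$ lies in $J$. By Lemma 5 it equals $e^\omega$ for some idempotent $e\in J$. Fix this $e$. By Lemma 4(c), $J$ is $\mathcal H$-trivial.

Now let $u$ be any $(J,2)$-smooth chain and put $V=u_{>p}$. The case $|V|\le1$ is immediate. Otherwise, the bounded initial segments of $V$ with at least two points have values in one $\mathcal R$-class. By (2), this is the class of:

- $e^{-\omega}$, if $V$ has no first point;
- $u(x)\rho(x)$, if $V$ has first point $x$.

If $V$ has no last point, Lemma 5(a) determines $\pi(V)$ from this class. If $V$ has last point $z$, then $\pi(V)$ lies in this $\mathcal R$-class and, by (2), in the $\mathcal L$-class of $\lambda(z)u(z)$. This determines it, by $\mathcal H$-triviality. All these case distinctions are first-order. ∎

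Let $I$ be an ideal of $S$ and $J$ a maximal $\mathcal J$-class in $I$. Then $I\setminus J$ is an ideal, possibly empty, and
$$t\in I,\quad s\in J,\quad s\le_{\mathcal J}t\quad\Longrightarrow\quad t\in J.\tag{4}$$

**Lemma 11.** The locally finite $S$-chains are evaluable.

*Proof.* Let $\mathcal D(I,N)$ consist of the locally finite chains in which every closed interval with at least $N$ points has value in the ideal $I$. We prove evaluability for all $N\ge1$ by induction on $|I|$. The case $\mathcal D(S,1)$ is the lemma.

If $I$ is empty, the chains have fewer than $N$ points. Otherwise choose a maximal $\mathcal J$-class $J\subseteq I$. Mark $p$ if it is the first of $N+1$ consecutive points with value in $J$. Take as blocks the maximal intervals of marked points and the unmarked singletons.

Within a marked block, any $N+1$ consecutive points have value in $J$. By (4), so do any $N$ consecutive points. Overlap and induction on length show that the block is $(J,N)$-smooth. Thus Lemma 10(a) applies to it.

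Among any $N+2$ consecutive blocks, one of the first two is an unmarked point. The $N+1$ points starting there lie within these blocks and have value in $I\setminus J$. So the quotient belongs to $\mathcal D(I\setminus J,N+2)$. Apply Lemma 9. ∎

### 5.2 A local test for staying in a $\mathcal J$-class

For an ideal $I$, define three classes of $S$-chains:

- $\mathcal K_1(I)$: every infinite interval has value in $I$.
- $\mathcal K_2(I)$: every interval with at least two points has value in $I$.
- $\mathcal K_3(I)$: every interval with at least two points contains a label from $I$.

In this subsection, $J$ is a maximal $\mathcal J$-class of $I$, $e\in J$ is idempotent, and $u\in\mathcal K_3(I)$.

By (4), an interval with value in $J$ is $(J,2)$-smooth. By overlap, if two closed intervals with values in $J$ share at least two points, their union has value in $J$.

Call $p$ *good* if $\pi[x,y]\in J$ for some $x<p<y$, and call such an interval a *witness* for $p$. Other points are *bad*. The good points form an open set.

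Call a non-extreme point $p$ *admissible* if
$$\lambda(p)\,u(p)\,\rho(p)\in J.$$
Admissibility is first-order definable.

**Lemma 12.**

- (a) If all points of $[x,y]$ are good, then $x$ and $y$ have a common witness. In particular, every interval of good points is $(J,2)$-smooth.
- (b) Every good point is admissible.
- (c) An admissible point that is not an accumulation point of bad points is good.
- (d) If all points of an open interval $(x,y)$ are admissible, then they are all good.

*Proof.* (a) Two witnesses for one point share at least three points. So having a common witness is an equivalence relation on $[x,y]$, and its classes are open. Adjacent good points are equivalent, because their witnesses both contain the two points. Apply Lemma 1.

(b), (c) Suppose $x<p<y$, and both $[x,p)$ and $(p,y]$ are $(J,2)$-smooth. Suppose also that $x$ is the predecessor of $p$ if there is one, and $y$ is the successor if there is one. By (2),
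$$\pi[x,y]\ \ \mathcal J\ \ \lambda(p)\,u(p)\,\rho(p).$$
For (b), obtain such $x,y$ by shrinking a witness. For (c), obtain them from (a).

(d) Suppose $(x,y)$ contains a bad point. By (c), every bad point in $(x,y)$ is an accumulation point of bad points. Choose bad points $b<b'$ in $(x,y)$ with infinitely many bad points between them. Partition $[b,b']$ by putting two points in the same block when only finitely many bad points lie between them.

No block contains three bad points, since the middle one would be isolated among bad points. As the bad set is closed, every good point of $[b,b']$ lies between two consecutive bad points. So each block has the form $[p,q]$, where $p\le q$ are bad and all points of $(p,q)$ are good.

There are at least two blocks, and no two are adjacent. Hence the quotient contains an $R$-shuffle $v$ for some $R$. For each block $[p,q]$ of $v$, the point $p$ is a left limit and $q$ is a right limit in $u$. We claim that
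$$e^\omega\,r\,e^{-\omega}\in J\qquad(r\in R).\tag{5}$$

Take a block $[p,q]$ of $v$ with value $r$. Form a new chain from it by adding a first point labelled $e^\omega$ and a last point labelled $e^{-\omega}$. These labels lie in $I$, so the new chain belongs to $\mathcal K_3(I)$.

In the new chain, $p$ and $q$ remain admissible. The points between them remain good, as we may intersect their witnesses with $[p,q]$. There are now only finitely many bad points, so $p$ and $q$ are good by (c). By (a) they have a common witness, which must be the whole new chain. This proves (5).

By (4) and (5), both $e^\omega$ and $e^{-\omega}$ lie in $J$. In particular $J$ is $\mathcal H$-trivial. Since $u\in\mathcal K_3(I)$, some $s\in R$ lies in $I$. Again by (4) and (5), $s\in J$.

Put $d=e^{-\omega}e^\omega$. Overlap with middle factor $e$ gives $d\in J$. Applying overlap to (5), first with middle factor $e^\omega$ and then with $e^{-\omega}$, gives $drd\in J$ for every $r\in R$. In particular $sd,ds\in J$, and hence $sds\in J$. Stability and $\mathcal H$-triviality now give
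$$drd=d\quad(r\in R),\qquad sds=s.$$

The idempotent $ds$ is $\mathcal R$-equivalent to $d$, and therefore to $e^{-\omega}$. Since $e^{-\omega}e=e^{-\omega}$, Lemma 4(b) gives $(ds)^\omega=d$. Symmetrically, $(sd)^{-\omega}=d$.

By (T3), $\pi(v)=d\in J$. The union of the blocks of $v$ is thus an interval without endpoints and with value in $J$. All its points are good. This contradicts the fact that the endpoints of the blocks are bad. ∎

By (b), (d) and openness, a point is good exactly when it lies in an open interval $(x,y)$ of admissible points. **Goodness is therefore first-order definable.**

### 5.3 Proof of Theorem 8

We prove that $\mathcal K_1(I)$ is evaluable by induction on $|I|$. The case $I=S$ is the theorem. The chains in $\mathcal K_1(\varnothing)$ are finite, so Lemma 11 applies to them.

Let $I\ne\varnothing$, and let $J$ be a maximal $\mathcal J$-class of $I$.

*Step 1: $\mathcal K_3(I)$ is evaluable.* First suppose $J$ has no idempotent. An infinite interval with value in $J$ would be $(J,2)$-smooth. It would contain a nonempty subinterval lacking a first or a last point, contrary to Lemma 5. So $\mathcal K_3(I)\subseteq\mathcal K_1(I\setminus J)$, and induction applies.

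Otherwise, take as blocks the maximal intervals of good points and the bad singletons. This partition is definable. Its blocks are evaluable by Lemmas 12(a) and 10(b).

Between two good blocks there is a bad point. So every infinite interval of the quotient has a bad singleton as a non-extreme point. The value of this interval lies in $I$. It cannot lie in $J$, since that point would then be good. Thus the quotient belongs to $\mathcal K_1(I\setminus J)$. Apply Lemma 9.

*Step 2: $\mathcal K_2(I)$ is evaluable.* Two intersecting intervals that are shuffles have the same label set. The union of all shuffle intervals containing a given point is again a shuffle, and its points have no predecessor or successor. We may therefore partition the chain into:

- the maximal shuffle intervals;
- the maximal locally finite intervals with at least two points;
- the remaining singletons.

This partition is first-order definable. So are the kind of each block and the label set of each shuffle. Locally finite blocks are evaluable by Lemma 11. In an $R$-shuffle, the intervals on both sides of any point are $R$-shuffles, so shuffles are evaluable by (T2).

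Every non-singleton block has value in $I$. Suppose an interval of the quotient has at least two points and no label in $I$. It consists of singleton blocks, so it is an interval of the original chain without adjacent points. It then contains a shuffle, a contradiction. Hence the quotient belongs to $\mathcal K_3(I)$. Apply Step 1 and Lemma 9.

*Step 3: $\mathcal K_1(I)$ is evaluable.* Take as blocks the maximal locally finite intervals. An interval meeting two blocks is infinite, so the quotient belongs to $\mathcal K_2(I)$. Apply Step 2 and Lemmas 9 and 11. ∎

## 6. Proofs of the main results

Every TL⁺ formula translates into WMSO. For a monoid connective, quantify over finite sets that record the partial products at the points where $\mu\neq1$.

Given a congruence, we view $\hat w$ as an $S$-chain by labelling cuts with $1$ and positions with the classes of their letters.

**Proof of Theorem B.** Propositions 6 and 7 give (a)⇒(d) and (c)⇒(d).

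Assume (d). The class of $w$ is the value of $\mathrm{suf}$ at the first cut. By Theorem 8, some TL⁺ formula holds there exactly when $w\in L$. This gives (c). It also gives (b): in Proposition 3, restrict the initial states according to whether the formula holds. Finally, (b)⇒(a) is immediate. ∎

**Proof of Theorem A.** We have already shown (d)⇒(b) with the size bound, and (d)⇒(c). The implication (b)⇒(a) is immediate.

Assume (a) or (c). Add a marked copy $\dot a$ of each letter $a$. Let $L_f$ consist of the words with exactly one marked position at which $f$, applied to the underlying unmarked word, outputs $1$.

Under (c), $L_f$ is WMSO-definable. Under (a), it is rational: simulate the transducer and check the output at the unique mark. Its complement is also rational, since it consists of the words with output $0$ at their unique mark and the words without exactly one mark.

In either case, Theorem B gives a tame congruence for $L_f$. If position $p$ carries the letter $a$, the output at $p$ is determined by
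$$\mathrm{pre}(p)\cdot[\dot a]\cdot\mathrm{suf}(p).$$
Theorem 8 now gives (d).

It remains to make (c)⇒(d) effective. We may take $\mathcal C$ to be all orders, since equivalence there implies equivalence on every subclass. The formulas of §5 depend only on the tables of four operations on $S$: multiplication, the two infinite powers, and the value of an $R$-shuffle.

For $\equiv_k$, these operations are computable by Läuchli's recursion [Lä]. Represent a rank-$(j+1)$ type by the set of rank-$j$ types of its expansions by a finite set. As in Proposition 7, an expansion of a power or shuffle is a finite sum of expanded factors and unexpanded powers or shuffles. The possible types are therefore found by a finite closure computation at rank $j$.

To list $S$, start with $1$ and the classes of letters, and close under the four operations. Call the result $T$. We check that every $S$-chain labelled in $T$ has value in $T$, which proves $T=S$.

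Put two points $x\le y$ in the same block if every subinterval of $[x,y]$ has value in $T$. By Shelah's theorem and (T1), every interval within a block has value in $T$. Hence no two blocks are adjacent.

If there were several blocks, the quotient would contain an $R$-shuffle with $R\subseteq T$. Each interval within the union of its blocks either lies in one block, or consists of an $R$-shuffle of blocks with at most two partial blocks attached. All these intervals have values in $T$. The union would thus lie in a single block, a contradiction. ∎

**Proof of Corollary C.** Over countable words, every congruence satisfies (T1). Indeed, when $e\ne1$ the set $X$ is countable, and so it contains a cofinal $\omega$-sequence.

(1) Over scattered words, the only shuffles have $R=\{1\}$. Every congruence on countable scattered words is therefore tame. Apply Theorem B to the profile congruence $\approx$ of the given automaton.

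(2) A rational language is effectively MSO-definable [BBCR]. Over countable words, its finite syntactic algebra is computable, with tables for concatenation, the two infinite powers, and shuffles of order type $\mathbb Q$ [CCP, CS1]. Setting the empty word apart gives the coarsest congruence for the language in our sense. By Proposition 6 and Theorem B, the complement is rational exactly when this congruence is tame.

In the countable setting, $R$-shuffles exist exactly when $1\in R$, because a dense chain without endpoints is uncountable. For $R\ne\{1\}$, deleting the points labelled $1$ leaves the countable dense shuffle of $R\setminus\{1\}$, which is unique up to isomorphism. So (T2) holds automatically, and (T3) is a finite check on the tables. ∎
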